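\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\arr}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\title{A short proof of stability for rectangle decomposable\\ persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjerkevik proved that if two rectangle decomposable $\R^n$-persistence modules are $\delta$-interleaved, then their barcodes are $(2n-1)\delta$-matched. We give a simpler proof. Like the original, it goes through Hall's theorem and a rank inequality, but its only estimate is one application of the pigeonhole principle to a cycle of rectangles, some of which may be empty. It needs no numerical ranking of the rectangles, no reduction to rectangles of a single type, and no lemma on nonvanishing compositions. Infinite barcodes and all kinds of endpoints are covered. The proof also shows that the unmatched rectangles can be taken to be $2n\delta$-trivial rather than $(4n-2)\delta$-trivial.
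\end{abstract}

\section{Introduction}
\label{intro}

Persistent homology turns a data set into a \emph{persistence module}, a family of vector spaces and linear maps indexed by a scale parameter. A pointwise finite dimensional module over $\R$ splits into interval modules \cite{crawley}, and the resulting multiset of intervals is its \emph{barcode}. What makes barcodes usable on noisy data is the \emph{algebraic stability theorem} \cite{cohen07,proximity,structure,induced}: an approximate isomorphism of modules, called an interleaving, yields an equally good matching of their barcodes.

Modules over $\R^n$ do not split into interval modules in general. For those that split into rectangles, Bjerkevik \cite[Theorem 4.2]{bjerkevik} extended the algebraic stability theorem at the cost of a factor $2n-1$.\footnote{Numbers refer to the arXiv version of \cite{bjerkevik} dated January 21, 2020. In the journal version the result is Theorem 4.3.} The purpose of this paper is to give a simpler proof of his result, which is our Theorem \ref{main}:

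\begin{theorem*}
If $M$ and $N$ are $\delta$-interleaved rectangle decomposable $\R^n$-modules, then there is a $(2n-1)\delta$-matching between $B(M)$ and $B(N)$. It can be chosen so that every unmatched rectangle is $2n\delta$-trivial.
\end{theorem*}

The proof in \cite{bjerkevik} verifies the hypothesis of Hall's marriage theorem by showing that a certain product of two matrices is triangular. This takes three preparatory steps. First, the rectangles are sorted into types according to which of their endpoints are infinite, and the interleaving is modified so that it respects types. Second, the rectangles of one type are preordered by the sum of their finite endpoints, with ties broken by counting how the endpoints are decorated, and an estimate shows that morphisms going upwards in this preorder force rectangles to be close. Third, a separate estimate shows that the relevant compositions of nonzero morphisms are nonzero. Each estimate has an equality case that requires its own argument. These are Lemmas 4.5, 4.6 and 4.7 of \cite{bjerkevik}.

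We replace the three steps by two observations.
\begin{itemize}
\item It suffices to rule out cycles, and a cycle can be examined in one coordinate. If each step of a cycle raises all $2n$ endpoints by at most $\delta$ and lowers one of them by more than $(2n-1)\delta$, then the endpoint that is lowered most often cannot return to where it started. As endpoints are never added to each other, it does not matter whether they are open, closed or infinite.
\item Vanishing compositions need not be excluded. Such a composition can be routed through an \emph{empty} rectangle, which still has $2n$ endpoints. An empty rectangle is far from every long one, so the same cycle argument applies to it.
\end{itemize}

The plan of combining Hall's theorem with the rank of a product of matrices is Bjerkevik's, and so are the weights $w$ used below. Our cycle lemma rests on the same numerical balance as his Lemma 4.6. He also explains the constant by the $2n$ coordinates of a rectangle, and remarks that the threshold $(4n-2)\delta$ in his Lemma 4.7 can be lowered. The empty rectangles play a role similar to that of the diagonal in a persistence diagram \cite{cohen07}. What we contribute is the way the two observations remove the preparatory steps.

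We know of no other approach to the theorem for general $n$. Botnan, Oppermann, Oudot and Scoccola \cite[Theorem 4.1]{boos} turn Bjerkevik's argument into a general criterion, which they apply to hook modules. For $n=1$, Moy \cite{moy} recently gave a simple proof by matrix reduction for finite barcodes, in which the entries belonging to vanishing compositions are likewise left undetermined. Ali and Needham \cite{ali} prove a different extension of the one-parameter theory, identifying the bottleneck distance on finite sums of rectangle modules with the intrinsic interleaving distance.

As in \cite{bjerkevik}, all modules are pointwise finite dimensional. The only result we quote in the proof is Hall's theorem.

\section{Modules, interleavings, and matchings}
\label{defs}

Fix a field $k$ and an integer $n\geq 1$. We give $\R^n$ the coordinatewise order, and adding a real number to a tuple means adding it to each coordinate.

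An \textbf{$\R^n$-module} $M$ is a functor from $\R^n$ to finite dimensional vector spaces over $k$. We write $M_p$ for its spaces and $\phi_M(p,q)\colon M_p\to M_q$ for its maps, where $p\leq q$. Morphisms are natural transformations. The shifted module $M(\epsilon)$ is given by $M(\epsilon)_p=M_{p+\epsilon}$.

\begin{definition}
For $\delta\geq 0$, a \textbf{$\delta$-interleaving} between $M$ and $N$ consists of morphisms $f\colon M\to N(\delta)$ and $g\colon N\to M(\delta)$ such that $g_{p+\delta}f_p=\phi_M(p,p+2\delta)$ and $f_{p+\delta}g_p=\phi_N(p,p+2\delta)$ for all $p$.
\end{definition}

A \textbf{rectangle} is a product of $n$ nonempty intervals of $\R$, each of which may be open, closed or unbounded at either end. For a rectangle $R$, the module $\I^R$ is $k$ at the points of $R$ and zero elsewhere, with identity maps between points of $R$. A module $M$ is \textbf{rectangle decomposable} if $M\cong\bigoplus_{I\in B(M)}\I^I$ for a multiset $B(M)$ of rectangles, its \textbf{barcode}. We fix such a decomposition and call the elements of $B(M)$ \emph{bars}, regarding copies of the same rectangle as different bars. The barcode may be infinite, but each point lies in only finitely many bars.

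A rectangle is \emph{$\epsilon$-significant} if it contains $p$ and $p+\epsilon$ for some $p$, and \emph{$\epsilon$-trivial} otherwise. An $\epsilon$-significant rectangle is $\epsilon'$-significant for $0\leq\epsilon'\leq\epsilon$.

\begin{definition}
An \textbf{$\epsilon$-matching} between $B(M)$ and $B(N)$ is a set of disjoint pairs $(I,J)\in B(M)\times B(N)$ such that $\I^I$ and $\I^J$ are $\epsilon$-interleaved for each pair, and every bar that belongs to no pair is $2\epsilon$-trivial.
\end{definition}

\section{Stability in higher dimensions}
\label{stability}

\subsection{Rectangle decomposable modules}

We describe endpoints by cuts, as in \cite{crawley}; these are equivalent to the decorated numbers of \cite{structure}. A \emph{cut} is a downward closed subset of $\R$, possibly $\varnothing$ or $\R$. Cuts are compared by inclusion, and for a real number $x$ and a cut $a$ we write $x<a$ if $x\in a$ and $a<x$ if not. The reals and the cuts together then form a totally ordered set. Each translation $u\mapsto u+t$ is an order automorphism of this set, and $u+t\leq u$ for $t\leq 0$. Between tuples, $\leq$ and $<$ are required to hold in every coordinate.

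\begin{definition}
A \textbf{box} is a pair $R=(a_R,b_R)$ of $n$-tuples of cuts. For $p\in\R^n$ we write $p\in R$ if $a_R<p<b_R$, and we call $R$ \textbf{empty} if there is no such $p$. For boxes $R$ and $S$, we write
\[
R\arr{\epsilon}S \qquad\text{if}\qquad a_S\leq a_R+\epsilon \ \text{ and }\ b_S\leq b_R+\epsilon .
\]
\end{definition}

Every rectangle is the set of points of exactly one box, with which we identify it. No relation between $a_R$ and $b_R$ is imposed, so there are many different empty boxes. We refer to the $2n$ cuts that make up $R$ as its \emph{coordinates} $R_1,\dots,R_{2n}$.

We are going to prove the following.

\begin{theorem}
\label{main}
If $M$ and $N$ are $\delta$-interleaved rectangle decomposable $\R^n$-modules, then there is a $(2n-1)\delta$-matching between $B(M)$ and $B(N)$. It can be chosen so that every unmatched rectangle is $2n\delta$-trivial.
\end{theorem}

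Lemma \ref{basic} collects standard facts about rectangles, and Lemma \ref{cycle} is the pigeonhole argument. Together they give Hall's condition, which is Lemma \ref{count}.

\begin{lemma}
\label{basic}
Let $s,t,\epsilon\geq 0$.
\begin{enumerate}
\item[(i)] If $R\arr{s}S\arr{t}T$ are boxes, $p\in R$ and $p+s+t\in T$, then $p+s\in S$.
\item[(ii)] If $R$ and $S$ are rectangles and $\chi\colon\I^R\to\I^S(\epsilon)$ is nonzero, then $R\arr{\epsilon}S$, and $\chi_p$ is multiplication by the same scalar for all $p\in R$ with $p+\epsilon\in S$.
\item[(iii)] If $R\arr{\epsilon}S\arr{\epsilon}R$ are rectangles, then $\I^R$ and $\I^S$ are $\epsilon$-interleaved.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $a_S\leq a_R+s<p+s<b_T-t\leq b_S$.

(ii) After translating $S$ we may assume $\epsilon=0$. If $p$ and $q$ lie in $R\cap S$, so does their coordinatewise maximum $r$, and naturality gives $\chi_p=\chi_r=\chi_q$. Fix $p$ with $\chi_p\neq0$. By naturality, every $q\leq p$ in $R$ lies in $S$, and every $q\geq p$ in $S$ lies in $R$. Letting $q$ differ from $p$ in one coordinate at a time, we get $a_S\leq a_R$ and $b_S\leq b_R$.

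(iii) Let $\chi_p\colon \I^R_p\to\I^S_{p+\epsilon}$ be the identity when both spaces are nonzero. Naturality for $p\leq q$ needs checking only if $p\in R$ and $q+\epsilon\in S$. In that case $R\arr{\epsilon}S$ gives $q\in R$ and $p+\epsilon\in S$, so all four maps in the square are identities. Define $\I^S\to\I^R(\epsilon)$ in the same way. The two morphisms form an interleaving by (i).
\end{proof}

From now on, fix a $\delta$-interleaving $f,g$ between $M$ and $N$, and put $c=(2n-1)\delta$. Note that $c\geq\delta$.

\begin{definition}
Two boxes $R$ and $S$ are \textbf{linked} if $R\arr{\delta}S\arr{c}R$ or $S\arr{\delta}R\arr{c}S$. A bar is \textbf{long} if it is $(c+\delta)$-significant.
\end{definition}

\begin{lemma}
\label{cycle}
In any cycle of boxes $R^0\arr{\delta}R^1\arr{\delta}\cdots\arr{\delta}R^L=R^0$ with $L\geq1$, some two consecutive boxes are linked.
\end{lemma}

\begin{proof}
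Suppose not. Then $R^{j+1}\arr{c}R^j$ fails at every step $j$, so there is a coordinate $i$ with $R^{j+1}_i<R^j_i-c$. By the pigeonhole principle, the same $i$ works for $r\geq L/(2n)$ of the steps. At the other $L-r\leq(2n-1)r$ steps we still have $R^{j+1}_i\leq R^j_i+\delta$. Going once around the cycle, we obtain the contradiction
\[
R^0_i<R^0_i-rc+(L-r)\delta\leq R^0_i. \qedhere
\]
\end{proof}

Suppose that $I$ is a long bar, say with $p,\,p+c+\delta\in I$. By Lemma \ref{basic}(i),
\begin{equation}
\label{points}
\text{every box linked to $I$ contains $p+\delta$ or $p+c$.}
\end{equation}
In particular, $I$ is not linked to any empty box, and the set $\mu(I)$ of bars in the other barcode that are linked to $I$ is finite. For a set $A$ of long bars, let $\mu(A)=\bigcup_{I\in A}\mu(I)$.

\begin{lemma}
\label{count}
If $A$ is a finite set of long bars in $B(M)$, then $|A|\leq|\mu(A)|$.
\end{lemma}

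We first explain how the theorem follows. We use the marriage theorem for arbitrary families of finite sets, which is due to M.~Hall \cite{hall48}.

\begin{theorem}[Hall's theorem]
Let $(Y_x)_{x\in X}$ be a family of finite sets such that $|A|\leq|\bigcup_{x\in A}Y_x|$ for all finite $A\subseteq X$. Then there is an injective function $h$ on $X$ with $h(x)\in Y_x$ for all $x$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the set of long bars in $B(M)\sqcup B(N)$. By Lemma \ref{count} and its counterpart with $M$ and $N$ exchanged, Hall's theorem applies to $(\mu(I))_{I\in X}$. It gives an injection $h\colon X\to B(M)\sqcup B(N)$ with $h(I)\in\mu(I)$.

As in the proof of the Cantor--Bernstein theorem, the directed edges $(I,h(I))$ form disjoint paths, possibly infinite, and cycles. The cycles have even length, since $h$ switches barcodes. Keep every second edge of each path and cycle, including the first edge if the path has one. The edges we keep are disjoint, and they cover every bar with an outgoing edge, that is, all of $X$. Matched bars are linked, so their modules are $c$-interleaved by Lemma \ref{basic}(iii). Unmatched bars are not long, so they are trivial for $c+\delta=2n\delta$, and hence also $2c$-trivial.
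\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
For $I\in B(M)$ and $J\in B(N)$, let $w(I,J)$ be the scalar of the component $\I^I\to\I^J(\delta)$ of $f$, taken to be $0$ if the component is zero. Define $w(J,I)$ from $g$ in the same way. By Lemma \ref{basic}(ii), $w(I,J)w(J,I')\neq0$ implies $I\arr{\delta}J\arr{\delta}I'$. Consider the $A\times A$ matrix
\[
C(I,I')=\sum_{J\in\mu(A)}w(I,J)\,w(J,I').
\]
It is the product of an $A\times\mu(A)$ matrix and a $\mu(A)\times A$ matrix, so it is enough to show that it is invertible. Put $D=C-\Id$. We claim that
\begin{equation}
\label{claim}
\text{if $D(I,I')\neq0$, then $I\arr{\delta}K\arr{\delta}I'$ for a box $K$ linked to neither $I$ nor $I'$.}
\end{equation}

Suppose first that there is a $p\in I$ with $p+2\delta\in I'$. By Lemma \ref{basic}(i), every $J\in B(N)$ with $w(I,J)w(J,I')\neq0$ contains $p+\delta$. The component from $I$ to $I'$ of the identity $g_{p+\delta}f_p=\phi_M(p,p+2\delta)$ therefore reads
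\[
\sum_{J\in B(N)}w(I,J)\,w(J,I')=\Id(I,I'),
\]
with finitely many nonzero terms. Since $C(I,I')\neq\Id(I,I')$, some $J\notin\mu(A)$ contributes a nonzero term, and we take $K=J$.

Suppose now that there is no such $p$. Then $I\neq I'$, because $I$ is long. Thus $C(I,I')\neq0$, and a nonzero term of this sum gives $a_{I'}\leq a_I+2\delta$ and $b_{I'}\leq b_I+2\delta$. These inequalities say exactly that the box
\[
K=(a_I+\delta,\ b_{I'}-\delta)
\]
satisfies $I\arr{\delta}K\arr{\delta}I'$. They also show that any $q\in K$ would have $q-\delta\in I$ and $q+\delta\in I'$, which we have excluded. So $K$ is empty, and by \eqref{points} it is linked to neither $I$ nor $I'$. This proves \eqref{claim}.

By \eqref{claim} and Lemma \ref{cycle}, there is no cycle $I_0,I_1,\dots,I_m=I_0$ in $A$ with $m\geq 1$ and all $D(I_j,I_{j+1})$ nonzero. Hence $D^{|A|}=0$, and $C=\Id+D$ is invertible.
\end{proof}

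\subsection{Free modules}

The value of $c$ was dictated by Lemma \ref{cycle} alone; the rest of the argument works for any $c\geq\delta$. We therefore get a better constant when fewer coordinates can vary. As an example, we recover the result of \cite[Section 4.3]{bjerkevik} on \textbf{free} modules, whose bars all have the form $\{q\mid q\geq p\}$ with $p\in\R^n$.

\begin{theorem}
Let $n\geq2$. If $M$ and $N$ are $\delta$-interleaved free $\R^n$-modules, then there is an $(n-1)\delta$-matching between $B(M)$ and $B(N)$.
\end{theorem}

\begin{proof}
Repeat the proof above with $c=(n-1)\delta$. Every box $R$ that occurs has $b_R=(\R,\dots,\R)$, so in Lemma \ref{cycle} the strict inequality can only hold in one of the $n$ coordinates of $a_R$. The pigeonhole principle now gives $r\geq L/n$, and again $(L-r)\delta\leq rc$.
\end{proof}

\section{Sharpness of the constants}

For $n=2$, two examples of Bjerkevik with $\delta=1$ show that neither constant in Theorem \ref{main} can be lowered. In \cite[Example 5.2]{bjerkevik}, there is no $\epsilon$-matching for any $\epsilon<3=(2n-1)\delta$. In \cite[Example 5.1]{bjerkevik}, one barcode has a single bar, while the other contains two open squares of side $4=2n\delta$. One of these squares must stay unmatched, and it is $\epsilon$-significant for every $\epsilon<4$. Our proof does not decide whether the constants are optimal for $n\geq3$.

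\end{document}
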